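\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\Ld}{Ld}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{The Lower Transcendence Degree of a Tensor Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang's lower transcendence degree $\Ld$ is the isoperimetric dimension of an algebra. Isoperimetric dimensions of graphs are superadditive under products, and we determine what remains of this property for tensor products of algebras. We prove that $\Ld(A\otimes B)\geq \Ld A+1$ whenever $\Ld B>0$, and that equality can occur for all integer values $\Ld A\geq\Ld B\geq 1$. In particular, superadditivity fails. The lower bound follows from a comparison theorem: a module without finite-dimensional submodules is never a worse tensor factor than a polynomial ring. The same theorem yields the sharp Loomis--Whitney and Macaulay inequalities in tensor products of such modules, over any field.
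\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a finite non-empty subset of $\Z^r$, and let $e_1,\ldots,e_r$ be the standard basis. Every line in direction $e_i$ that meets $\Delta$ contains a point of $(\Delta+e_i)\setminus\Delta$. The projection inequality of Loomis and Whitney \cite{lw} therefore has the following consequence.

\begin{theorem}[Loomis and Whitney]\label{thm:lw}
We have $\prod_{i=1}^r|(\Delta+e_i)\setminus\Delta|\geq|\Delta|^{r-1}$.
\end{theorem}

Thus $\Z^r$ has isoperimetric dimension $r$. More generally, a product of graphs of isoperimetric dimensions $a$ and $b$ has isoperimetric dimension at least $a+b$; see \cite{cgl} for inequalities of this kind and their history.

Now let $k$ be a field and let $A$ be an associative unital $k$-algebra. A \emph{subframe} of $A$ is a finite-dimensional subspace $S$ containing $1$. For a finite-dimensional subspace $X$, write $SX$ for the span of the products $sx$ and put
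$$\partial_SX=\dim SX-\dim X.$$
The \emph{lower transcendence degree} $\Ld A$, introduced by Zhang \cite{zhang}, is the supremum of the numbers $d\geq1$ for which there are a subframe $S$ and a constant $c>0$ such that
\begin{equation}\label{eq:vdi}
\partial_SX\geq c\,(\dim X)^{1-1/d}
\end{equation}
for every non-zero finite-dimensional $X\subset A$. If there is no such $d$, then $\Ld A=0$. For a field extension of $k$ this is the usual transcendence degree. The invariant and its variants are a main tool for comparing infinite-dimensional division algebras \cite{zhang,bell}. The underlying isoperimetric profile was studied by Gromov \cite{gromov} and D'Adderio \cite{dadderio}.

Whether $\Ld$ is read as a transcendence degree or as an isoperimetric dimension, it is natural to ask whether
\begin{equation}\label{eq:additive}
\Ld(A\otimes B)\geq\Ld A+\Ld B,
\end{equation}
and if not, what the correct lower bound is. As far as we know, this has remained undecided. The method of leading terms \cite{zhang,gromov,dadderio} gives \eqref{eq:additive} when $B$ is, for instance, a polynomial ring. It needs an ordered basis compatible with multiplication, and so it gives no gain when $B$ is a nil algebra with a unit adjoined, or the group algebra of an infinite torsion group. For division algebras, Bell \cite{bell} obtains a gain of one in infinite extensions, but with a two-sided variant of $\Ld$ on the larger algebra.

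We answer the question for general algebras. One unit is always gained, and no more can be guaranteed.

\begin{theorem}\label{thm:main}
\hspace{1cm}
\begin{enumerate}
\item[\rm(i)] If $A$ and $B$ are algebras over any field and $\Ld B>0$, then
$$\Ld(A\otimes B)\geq\Ld A+1.$$
\item[\rm(ii)] For all integers $a\geq b\geq1$, there are algebras $A$ and $B$ over $\Q(t_1,\ldots,t_{b-1})$ such that
$$\Ld A=a,\qquad \Ld B=b,\qquad \Ld(A\otimes B)=a+1.$$
\end{enumerate}
\end{theorem}

For $b\geq2$ our examples have zero divisors, and they rely on finite extensions of the ground field. We do not decide whether \eqref{eq:additive} holds for domains, or over algebraically closed fields.

The argument for (i) also gives exact inequalities for any number of factors. Call \emph{frame} on a vector space $U$ a finite-dimensional space $S$ of endomorphisms of $U$ containing the identity. We say that $S$ is \emph{escaping} if no non-zero finite-dimensional subspace of $U$ is stable under $S$. A frame on one factor of a tensor product will also be regarded as a frame on the product.

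\begin{theorem}\label{thm:linlw}
Let $S_i$ be an escaping frame on $U_i$ for $1\leq i\leq r$, and let $X$ be a non-zero finite-dimensional subspace of $U_1\otimes\cdots\otimes U_r$. There is a set $\Delta\subset\N^r$ with $|\Delta|=\dim X$ such that, for every non-empty $I\subset\{1,\ldots,r\}$,
$$\dim\sum_{i\in I}S_iX\geq\Big|\Delta\cup\bigcup_{i\in I}(\Delta+e_i)\Big|.$$
In particular,
$$\prod_{i=1}^r\partial_{S_i}X\geq(\dim X)^{r-1}.$$
\end{theorem}

Combined with Macaulay's theorem \cite{macaulay}, this shows that $\dim X=\binom{d+r}{r}$ implies $\dim\sum_iS_iX\geq\binom{d+r+1}{r}$. Both bounds are attained in polynomial rings. The corresponding comparison for products of connected graphs is proved by compression \cite{bl}.

Here is an application to group algebras, valid in every characteristic and in the presence of torsion.

\begin{cor}\label{cor:groups}
Let $G$ be a group with a finite symmetric generating set, and let $S\subset k[G]$ be spanned by this set and $1$. Suppose that $G$ contains a direct product $H_1\times\cdots\times H_r$ of infinite groups, each generated by at most $s$ elements of length at most $\ell$. Then every non-zero finite-dimensional $X\subset k[G]$ with $\partial_SX\leq\varepsilon\dim X$ satisfies $\dim X\geq(s\ell\varepsilon)^{-r}$.
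\end{cor}

For example, let $G=H\wr\Z$ with its standard generators, where $H$ is any infinite group on $s$ generators. We may take $\ell=2r$ for every $r$, and we obtain $\dim X\geq2^{\lfloor1/(4s\varepsilon)\rfloor}$.

The difficulty in the linear setting is that a subspace of $M\otimes U$ comes with no slices. They must be produced from a flag of $U$, and for a typical flag a single slice may carry the whole subspace. If $U$ were torsion-free over $k[s]$ for some $s\in S$, the powers of $s$ would provide a good flag. An escaping frame need not contain such an element. We replace it by a generic element of $S$ composed with a shift of its coefficients. This semilinear operator always acts without torsion. Related generic constructions in finite dimension appear in the irreducibility theorem of Helton, Klep and Vol\v{c}i\v{c} \cite{hkv}, and in the work of Vorotnikov, Glebskii, Shipova and Afanasev \cite{vgsa} on Paz's conjecture, where the coefficients are shifted cyclically.

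Section~\ref{sec:prelim} collects three standard tools. Section~\ref{sec:structure} studies the semilinear operator and derives the comparison result, Theorem~\ref{thm:compare}. Section~\ref{sec:lower} deduces the lower bounds, and Section~\ref{sec:example} constructs the examples.

\section{Preliminary definitions and properties}\label{sec:prelim}

Unadorned tensor products are taken over $k$. For a field extension $K/k$ and a $k$-space $U$, we write $U_K=K\otimes U$, and we extend endomorphisms of $U$ to $U_K$ by linearity.

\subsection{Leading coefficients}
Let $E=\bigoplus_jE_j$ be a direct sum indexed by a totally ordered set, and let $Z\subset E$ be finite-dimensional. Denote by $Z_{(j)}$ the projection to $E_j$ of $Z\cap\bigoplus_{i\leq j}E_i$. These spaces increase with $Z$. They are the successive quotients of a filtration of $Z$, so that
\begin{equation}\label{eq:lead}
\dim Z=\sum_j\dim Z_{(j)}.
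\end{equation}
If a frame $S$ stabilizes every $E_j$, then $(SZ)_{(j)}\supset SZ_{(j)}$, and therefore
\begin{equation}\label{eq:sum}
\partial_SZ\geq\sum_j\partial_SZ_{(j)}.
\end{equation}

\subsection{Fields of definition}
Let $k\subset K'\subset K$. A $K$-subspace of $U_K$ is \emph{defined over $K'$} if it is spanned by vectors of $U_{K'}$. This property passes to images and inverse images under endomorphisms of $U_{K'}$. A finite-dimensional subspace is defined over $K'$ exactly when its reduced echelon basis, relative to a fixed ordered $k$-basis of $U$, has its coordinates in $K'$. If it is defined over two subfields, it is thus defined over their intersection.

\subsection{Specialization}

\begin{lem}\label{lem:special}
Let $K/k$ be purely transcendental and let $M$ be a $k$-space. There is a map $W\mapsto\overline W$, from finite-dimensional $K$-subspaces of $M_K$ to $k$-subspaces of $M$, which preserves dimensions and inclusions and satisfies $f\overline W\subset\overline{fW}$ for every endomorphism $f$ of $M$.
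\end{lem}

\begin{proof}
Order the Laurent monomials in the variables totally, compatibly with multiplication. Taking leading monomials defines a valuation of $K$, whose valuation ring $O$ contains $k$ and has residue field $k$. Let $\overline W$ be the image of $W\cap(O\otimes M)$ under the reduction map $O\otimes M\to M$. Only the statement on dimensions needs proof.

Choose a finite-dimensional $M'\subset M$ with $W\subset M'_K$. The quotient of $O\otimes M'$ by $W\cap(O\otimes M')$ is finitely generated and torsion-free over a valuation ring, hence free. So $W\cap(O\otimes M')$ is a direct summand of rank $\dim_KW$, and its reduction has that dimension.
\end{proof}

\section{Structure of escaping frames}\label{sec:structure}

Throughout this section, $S$ is an escaping frame on $U$. Our aim is the following theorem.

\begin{theorem}\label{thm:compare}
Let $M$ be a $k$-space and let $X\subset M\otimes U$ be finite-dimensional. There are subspaces $X_0,X_1,\ldots$ of $M$ with $\sum_j\dim X_j=\dim X$ such that, for all finite-dimensional spaces $P$ and $Q$ of endomorphisms of $M$,
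\begin{equation}\label{eq:compare}
\dim\big((P\otimes1)X+(Q\otimes S)X\big)\geq\sum_{j\geq0}\dim(PX_j+QX_{j-1}),
\end{equation}
where $X_{-1}=0$.
\end{theorem}

If we set $X'=\bigoplus_jX_j\otimes x^j\subset M\otimes k[x]$, the right-hand side of \eqref{eq:compare} equals $\dim(PX'+QxX')$. Note that $X'$ does not depend on $P$ and $Q$.

Fix a basis $s_1=1,s_2,\ldots,s_n$ of $S$. Let $K$ be the field of rational functions over $k$ in independent variables $\xi_{i,j}$, where $1\leq i\leq n$ and $j\in\Z$. Let $\sigma$ be the $k$-automorphism of $K$ given by $\sigma(\xi_{i,j})=\xi_{i,j+1}$. It acts on $U_K$ and on $M_K$ through the coefficients. Put
$$\gamma_j=\sum_{i=1}^n\xi_{i,j}s_i,\qquad\varphi=\gamma_0\circ\sigma.$$
The map $\varphi:U_K\to U_K$ is additive, and $\varphi(\lambda u)=\sigma(\lambda)\varphi(u)$ for $\lambda\in K$. Since $\sigma\gamma_j=\gamma_{j+1}\sigma$, we have, for $N\geq1$,
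\begin{equation}\label{eq:powers}
\varphi^N=\gamma_0\gamma_1\cdots\gamma_{N-1}\,\sigma^N=\sigma^N\gamma_{-N}\cdots\gamma_{-2}\gamma_{-1}.
\end{equation}

\begin{lem}\label{lem:inj}
The map $\varphi$ is injective.
\end{lem}

\begin{proof}
It suffices to treat $\gamma_0$. After scaling, a non-zero $u\in U_K$ is a polynomial in the $\xi_{i,j}$ with coefficients in $U$. As $s_1=1$, the degree of $\gamma_0u$ in $\xi_{1,0}$ exceeds that of $u$ by one. Hence $\gamma_0u\neq0$.
\end{proof}

The next step is the essential one. The two expressions in \eqref{eq:powers} show that a stable subspace depends only on the variables with $j\geq0$, and also only on those with $j<0$.

\begin{prop}\label{prop:stable}
No non-zero finite-dimensional $K$-subspace of $U_K$ is stable under~$\varphi$.
\end{prop}

\begin{proof}
Suppose that $W$ is finite-dimensional and $\varphi W\subset W$. Since $\sigma$ is an automorphism and $\varphi$ is injective, $\varphi W$ is a $K$-subspace of the same dimension as $W$. So $\varphi W=W$. Using injectivity again, $W$ is both the image and the inverse image of $W$ under $\varphi^N$. By \eqref{eq:powers},
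$$W=\gamma_0\cdots\gamma_{N-1}(\sigma^NW)\qquad\text{and}\qquad W=\{u\in U_K:\gamma_{-N}\cdots\gamma_{-1}u\in\sigma^{-N}W\}.$$

Let $K_+$ and $K_-$ be the subfields generated over $k$ by the $\xi_{i,j}$ with $j\geq0$ and with $j<0$ respectively. A basis of $W$ involves only finitely many variables. For large $N$, the space $\sigma^NW$ is therefore defined over $K_+$, and $\sigma^{-N}W$ is defined over $K_-$. The first equality above then shows that $W$ is defined over $K_+$, and the second that it is defined over $K_-$.

Since $K_+\cap K_-=k$, we have $W=Y_K$ for a finite-dimensional $Y\subset U$. For $y\in Y$, the vector $\varphi y=\sum_i\xi_{i,0}s_iy$ lies in $Y_K$, so every $s_iy$ lies in $Y$. As $S$ is escaping, $Y=0$.
\end{proof}

\begin{prop}\label{prop:chains}
Let $Y\subset U$ be finite-dimensional and non-zero. There are $K$-linearly independent vectors $b_0,\ldots,b_m\in U_K$ and a set $J\subset\{0,\ldots,m-1\}$ such that
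$$Y_K\subset\sum_{j\in J}Kb_j\qquad\text{and}\qquad\varphi b_j=b_{j+1}\ \text{ for all }j\in J.$$
\end{prop}

\begin{proof}
Let $R=K[\tau;\sigma]$ be the skew polynomial ring, in which $\tau\lambda=\sigma(\lambda)\tau$. It acts on $U_K$, with $\tau$ acting as $\varphi$. A vector killed by a non-zero element of $R$ generates a submodule of finite $K$-dimension. So $U_K$ is torsion-free, by Proposition~\ref{prop:stable}.

Since $\sigma$ is an automorphism, $R$ is a left and right principal ideal domain. Finitely generated torsion-free modules over such a ring are free \cite[Chapter 3]{jacobson}. Let $v_1,\ldots,v_q$ be an $R$-basis of $RY$. The vectors $\varphi^iv_t$ are then linearly independent over $K$, and for some $\ell$ those with $i<\ell$ span a space containing $Y$. Take for $b_0,\ldots,b_m$ the list
$$v_1,\varphi v_1,\ldots,\varphi^\ell v_1,\ \ldots,\ v_q,\varphi v_q,\ldots,\varphi^\ell v_q,$$
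and for $J$ the positions of the $\varphi^iv_t$ with $i<\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We may assume $X\neq0$. Choose a finite-dimensional $Y\subset U$ with $X\subset M\otimes Y$, and take $b_0,\ldots,b_m$ and $J$ from Proposition~\ref{prop:chains}. On $(M\otimes U)_K=M_K\otimes_KU_K$, define a semilinear map $\Phi$ by
$$\Phi(w\otimes u)=\sigma(w)\otimes\varphi(u).$$
On $M\otimes U$ it agrees with $1\otimes\gamma_0$. Hence $\Phi X_K$ is a $K$-subspace of $((1\otimes S)X)_K$. The left-hand side of \eqref{eq:compare} is therefore at least the $K$-dimension of
$$Z=(P\otimes1)X_K+(Q\otimes1)\Phi X_K.$$

Every element of $X_K$ has the form $\sum_{j\in J}w_j\otimes b_j$ with $w_j\in M_K$, and
\begin{equation}\label{eq:shift}
\Phi\Big(\sum_{j\in J}w_j\otimes b_j\Big)=\sum_{j\in J}\sigma(w_j)\otimes b_{j+1}.
\end{equation}
Both $X_K$ and $Z$ thus lie in $\bigoplus_{j=0}^mM_K\otimes b_j$. Take leading coefficients with respect to this decomposition, regard them as subspaces of $M_K$, and let them be zero for $j\notin\{0,\ldots,m\}$. Write $C_j=(X_K)_{(j)}$, and note that $C_j=0$ for $j\notin J$. By \eqref{eq:shift},
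$$Z_{(j)}\supset PC_j+Q\,\sigma C_{j-1}.$$

We remove the twist by setting $W_j=\sigma^{-j}C_j$. As $\sigma$ preserves dimensions and commutes with $P$ and $Q$, we obtain
$$\dim_KZ_{(j)}\geq\dim_K(PW_j+QW_{j-1}).$$
Finally put $X_j=\overline{W_j}$, as in Lemma~\ref{lem:special}. These spaces do not depend on $P$ or $Q$, and their dimensions add up to $\dim X$ by \eqref{eq:lead}. The lemma also gives
$$PX_j+QX_{j-1}\subset\overline{PW_j+QW_{j-1}}.$$
Hence $\dim_KZ_{(j)}\geq\dim(PX_j+QX_{j-1})$. Summing over $j$ proves \eqref{eq:compare}.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Since $\Ld B>0$, some subframe $S$ of $B$ is escaping for left multiplication. Let $X\subset A\otimes B$ be non-zero and finite-dimensional, let $X_j\subset A$ be given by Theorem~\ref{thm:compare}, and let $\mu=\dim X_{j_0}$ be the largest of their dimensions. Taking $P=Q=k\cdot1$ in \eqref{eq:compare}, we get
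$$\partial_{1\otimes S}X\geq\sum_j\big(\dim(X_j+X_{j-1})-\dim X_j\big)\geq\sum_{j>j_0}(\dim X_{j-1}-\dim X_j)=\mu.$$
In particular $\Ld(A\otimes B)\geq1$, which settles the case $\Ld A=0$.

Suppose now that a subframe $V$ of $A$ satisfies \eqref{eq:vdi} with constants $c$ and $d$. Taking $P=V$ and $Q=0$, we get
$$\partial_{V\otimes1}X\geq\sum_j\partial_VX_j\geq c\,\mu^{-1/d}\dim X.$$
The number $h=\partial_{V\otimes S}X$ is at least as large as both of these boundaries. Hence $h^{1+1/d}\geq c\dim X$, which is \eqref{eq:vdi} for $A\otimes B$ with $d+1$ in place of $d$ and a new constant. Taking the supremum over $d$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linlw}]
Fix an index $t$, let $M$ be the tensor product of the $U_i$ with $i\neq t$, and let $X'\subset M\otimes k[x_t]$ be the subspace associated with $X$ by Theorem~\ref{thm:compare}. Replace $U_t$, $S_t$ and $X$ by $k[x_t]$, $k+kx_t$ and $X'$. This keeps $\dim X$, and it increases none of the numbers $\dim\sum_{i\in I}S_iX$. Indeed, for $t\notin I$ we apply \eqref{eq:compare} with $P=\sum_{i\in I}S_i$ and $Q=0$. For $t\in I$ we apply it with $P=k\cdot1+\sum_{i\in I\setminus\{t\}}S_i$ and $Q=k\cdot1$.

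After doing this for $t=1,\ldots,r$ in turn, we may assume that $X\subset k[x_1,\ldots,x_r]$ and $S_i=k+kx_i$. Fix a monomial order and let $\Delta$ be the set of leading exponents of the non-zero elements of $X$. Then $|\Delta|=\dim X$, and the leading exponents of $\sum_{i\in I}S_iX$ include $\Delta$ and every $\Delta+e_i$ with $i\in I$. This proves the first assertion. The second follows from the cases $|I|=1$ and Theorem~\ref{thm:lw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
As a left module over $H_1\times\cdots\times H_r$, the space $k[G]$ is a tensor product $U_1\otimes\cdots\otimes U_r$, where $U_i=k[H_i]$ for $i<r$ and $U_r$ is a free $k[H_r]$-module. Let $S_i$ be spanned by $1$ and the given generators of $H_i$. A finite-dimensional $S_i$-stable subspace of $U_i$ is $H_i$-stable, and so is its support, which is finite. As $H_i$ is infinite and permutes the basis freely, the subspace is zero. So $S_i$ is escaping.

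The function $g\mapsto\dim(X+gX)-\dim X$ is subadditive on $G$, and it is at most $\varepsilon\dim X$ on the generators. Hence $\partial_{S_i}X\leq s\ell\varepsilon\dim X$ for every $i$. Theorem~\ref{thm:linlw} gives $(s\ell\varepsilon)^r\dim X\geq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:example}

For $b=1$, polynomial rings in $a$ variables and in one variable will do. We therefore set $g=b-1$, assume $g\geq1$, and work over $k=\Q(t_1,\ldots,t_g)$. For every integer $p\geq2$ let
$$L_p=\Q(u_1,\ldots,u_g),\qquad u_i^p=t_i.$$
This is an extension of $k$ of degree $p^g$. The fields $L_p$ will account for $g$ units of $\Ld B$. These units are counted only once in $B\otimes B$, because $L_p\otimes L_p$ has an ideal of dimension $p^g$.

\begin{lem}\label{lem:field}
If $Y\subset L_p$ is a $k$-subspace of dim $n$ with $1\leq n\leq p^g/2$, then
$$\dim\Big(Y+\sum_iu_iY\Big)-n\geq\frac{n}{2g\,(2n)^{1/g}}.$$
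\end{lem}

\begin{proof}
Assign to each non-zero element of $L_p$ its lexicographic leading exponent in $u_1,\ldots,u_g$, reduced modulo $p$. Let $\Delta\subset(\Z/p\Z)^g$ be the set of classes taken on $Y\setminus\{0\}$. Non-zero elements of $k$ have class zero, so elements with distinct classes are independent over $k$, and $|\Delta|\leq n$. On the other hand, the $u^\alpha$ with $\alpha\in\{0,\ldots,p-1\}^g$ form a $k$-basis of $L_p$, and the class of $\sum c_\alpha u^\alpha\neq0$ is an $\alpha$ with $c_\alpha\neq0$. The coordinates indexed by $\Delta$ therefore determine an element of $Y$, and $|\Delta|=n$.

Applying the same count to $Y+u_iY$, we see that it suffices to bound $\beta=\max_i|(\Delta+e_i)\setminus\Delta|$ from below. We use the averaging argument of Coulhon and Saloff-Coste \cite{csc}. Put $m=\lceil(2n)^{1/g}\rceil$, so that $m\leq p$. The sum of $|(\Delta+v)\cap\Delta|$ over $v\in\{0,\ldots,m-1\}^g$ is at most $n^2$, so one of its terms is at most $n/2$. For the corresponding $v$,
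$$n/2\leq|(\Delta+v)\setminus\Delta|\leq g(m-1)\beta\leq g\,(2n)^{1/g}\beta,$$
as required.
\end{proof}

Let $F=k\langle x,z,y_1,\ldots,y_g\rangle$ be a free algebra, and let $S$ be spanned by $1$ and the generators. Let $T_p$ be the $k$-space with the following words as a basis:
\begin{itemize}
\item the \emph{trunk} words $x^i$, for $0\leq i<p$;
\item the \emph{crown} words $wx^p$, where $w$ is any word in $x$ and $z$, possibly empty.
\end{itemize}
Let $x$ and $z$ act on $T_p$ by left concatenation, except that $z$ kills the trunk words. Let $y_i$ act on $L_p$ as multiplication by $u_i$. Then $U_p=L_p\otimes T_p$ is a left $F$-module.

\begin{prop}\label{prop:Up}
Every finite-dimensional subspace $X$ of $U_p$ or of $F$ satisfies
\begin{equation}\label{eq:Up}
\dim X\leq(g+1)(2\,\partial_SX)^{1+1/g}.
\end{equation}
\end{prop}

\begin{proof}
Put $N=SX$ and $h=\partial_SX$. If $X\subset F$, then $N\supset xX\oplus zX$, so $\dim X\leq h$ and we are done.

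Suppose $X\subset U_p$. Order the basis words of $T_p$ by length, then lexicographically, and consider the leading coefficient spaces $X_{(v)}\subset N_{(v)}\subset L_p$. Left concatenation preserves the order, and the trunk words come first. Hence
$$N_{(v)}\supset X_{(v)}+\sum_iu_iX_{(v)}\qquad\text{and}\qquad N_{(xv)}\supset X_{(v)}$$
for every word $v$, and $N_{(zv)}\supset X_{(v)}$ for every crown word $v$. By \eqref{eq:lead}, $h$ is the sum of the non-negative numbers $\dim N_{(v)}-\dim X_{(v)}$.

Over the crown, the sum of the $\dim N_{(v)}$ is at least twice the sum of the $\dim X_{(v)}$. The crown therefore contributes at most $h$ to $\dim X$.

Put $n_i=\dim X_{(x^i)}$. The inclusions $N_{(x^{i+1})}\supset X_{(x^i)}$ give
$$n_i=\sum_{j\geq i}(n_j-n_{j+1})\leq h.$$
Let $\nu=n_0+\cdots+n_{p-1}$ be the contribution of the trunk. If $h=0$, then $\nu=0$. If $h\geq p^g/2$, then $\nu\leq p^{g+1}\leq(2h)^{1+1/g}$. In the remaining case Lemma~\ref{lem:field} applies to every non-zero $X_{(x^i)}$, and it yields
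$$h\geq\frac{\nu}{2g\,(2h)^{1/g}}.$$
In all cases $\nu\leq g(2h)^{1+1/g}$, and \eqref{eq:Up} follows.
\end{proof}

Now let $U=\bigoplus_{p\geq2}U_p$, and let $f(0)$ denote the constant term of $f\in F$. Define $B=F\oplus U$, with product
$$(f,u)(f',u')=(ff',\,fu'+f'(0)u).$$
This is the trivial extension of $F$ by a bimodule, so it is an associative algebra in which $U^2=0$. As a left $F$-module, $B$ is the direct sum of $F$ and the $U_p$. The function $h\mapsto h^{1+1/g}$ is superadditive, so \eqref{eq:lead} and \eqref{eq:sum} extend \eqref{eq:Up} to all finite-dimensional subspaces of $B$. Hence $\Ld B\geq g+1=b$.

Put $C=k[w_1,\ldots,w_{a-b}]$ and $A=C\otimes B$. Repeated use of part (i) gives
\begin{equation}\label{eq:chain}
\Ld(A\otimes B)\geq\Ld A+1\geq\Ld B+(a-b)+1\geq a+1.
\end{equation}
It remains to prove $\Ld(A\otimes B)\leq a+1$, since this forces equality throughout \eqref{eq:chain}.

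As $L_p/k$ is separable, $L_p\otimes L_p$ is a product of fields, one of which is isomorphic to $L_p$. This factor is an ideal $E_p$ of dimension $p^g$. Let $I_p\subset T_p$ be spanned by the trunk words, and let $C_p\subset C$ consist of the polynomials of degree less than $p$ in each variable. After rearranging the factors, we may regard
$$X_p=C_p\otimes E_p\otimes I_p\otimes I_p$$
as a subspace of $C\otimes U_p\otimes U_p\subset A\otimes B$. Its dimension is $p^{a-b+g+2}=p^{a+1}$.

Every subframe $V$ of $A\otimes B$ lies in $C_{\ell+1}\otimes(S^\ell+U)\otimes(S^\ell+U)$ for some $\ell$. The space $U$ annihilates $U_p$, and $E_p$ is stable under the $y_i$ acting on either factor. A word of length at most $\ell$ in $x$ and $z$ sends a trunk word to zero or to a basis word of length less than $p+\ell$, and there are fewer than $p+2^\ell$ such words. Consequently
$$\dim VX_p\leq(p+\ell)^{a-b}\,p^g\,(p+2^\ell)^2=p^{a+1}+O(p^a)$$
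as $p\to\infty$. Thus $\partial_VX_p=O\big((\dim X_p)^{1-1/(a+1)}\big)$, and $V$ cannot satisfy \eqref{eq:vdi} with $d>a+1$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
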